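\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\by}{\bar y}
\newcommand{\cV}{{\cal V}}
\newcommand{\cO}{{\cal O}}
\newcommand{\mir}{m_{\rm IR}}
\newcommand{\mdyn}{m_{\rm dyn}}
\newcommand{\mds}{m_{\rm dS}}

\begin{document}

\title{Scalar field correlator in de Sitter space at finite $N$\\ and to all orders in the $1/N$ expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the superhorizon two-point correlator of light $O(N)$ scalar fields with a quartic interaction in de Sitter space. Its $1/N$ expansion is presently known at next-to-leading order. At the same leading infrared accuracy, we obtain the self-energy for every $N$ and every coupling as a continued fraction, whose coefficients follow algebraically from the field variance. The $K$th truncation is a sum of $K$ free propagators. We prove explicit error bounds for the resulting correlator, infrared mass and field strength. They are uniform in the coupling, are of order $N^{-K}$ at large $N$, and vanish for $K\to\infty$ at fixed $N$. They cover all $N\ge2$ with either sign of the tree-level square mass, and $N=1$ when the latter is nonnegative. We also prove that the $1/N$ expansion is asymptotic to all orders, uniformly in the coupling, with one new power law at each order. We give the complete correlator at order $1/N^2$ and the infrared mass at order $1/N^3$.
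\end{abstract}

\maketitle

\section{Introduction}

Light scalar fields in de Sitter space develop large fluctuations on superhorizon scales. Their loop expansion is spoiled by infrared and secular divergences, and it has no small parameter when the tree-level square mass is zero or negative. The leading infrared contributions are resummed by the stochastic theory of Starobinsky and Yokoyama \cite{SY}, whose agreement with quantum field theory at this accuracy has been shown by several methods \cite{TW,GGRZ,GS}. In that theory, local averages are ordinary integrals. The correlator at separated points, which determines correlation lengths and spectral indices, is a harder problem and is usually computed numerically \cite{SY,MRST,APSW}.

The main analytical tool at strong effective coupling is the $1/N$ expansion of the $O(N)$ model. Gautier and Serreau \cite{GaSe} solved the Dyson-Schwinger equations at next-to-leading order (NLO) and found that the correlator is a sum of two free massive propagators. L\'opez Nacir, Mazzitelli and Trombetta \cite{LMT} recovered this result from the sphere and anticipated further poles at the next order. Moreau and Serreau rederived it in the stochastic theory \cite{MS1}. They then computed all Fokker-Planck eigenvalues and eigenfunctions at NLO \cite{MS2}, along with the $1/N^2$ term of the massless singlet eigenvalues, which do not enter the field correlator. For a single massless field, Beneke and Sanfilippo \cite{BS} have recently matched six terms of the leading-logarithmic series on the sphere to the stochastic series and proved that the latter is Borel summable. To our knowledge, the field correlator has not been obtained beyond NLO in $1/N$, and its remainder has not been bounded. The closest rigorous statement is that of Bonnefont, Joulin and Ma \cite{BJM}, which fixes the slowest relaxation rate up to a relative error $1/N$ when the potential is convex.

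Here we remove the large-$N$ approximation and keep only the leading infrared one. There are three results.
\begin{enumerate}
\item The self-energy is given for all $N$ and all couplings by a continued fraction with explicit coefficients, Eqs.~(\ref{eq:rec})--(\ref{eq:self}).
\item Its truncations converge at fixed $N$ and obey the error bounds (\ref{eq:b1})--(\ref{eq:eps}), which are uniform in the coupling and include the double-well potential.
\item The $1/N$ expansion holds to all orders with uniform remainders, Eqs.~(\ref{eq:allm})--(\ref{eq:lead}). We compute the full correlator at next-to-next-to-leading order (NNLO) and the infrared mass one order further, Eqs.~(\ref{eq:mn})--(\ref{eq:mir}).
\end{enumerate}

Some of the tools are classical. Continued fractions are a standard method for Fokker-Planck equations \cite{Risken}, and the link between truncated Jacobi matrices, Gauss quadrature and two-sided bounds is reviewed in Ref.~\cite{GM}. Polynomials orthogonal for the equilibrium weight have been used for the one-component quartic problem in Refs.~\cite{BlSh,BC}. Their recurrence coefficients obey Freud's equation \cite{Freud}, a discrete Painlev\'e equation \cite{Magnus,CJK}. What we add is the closed form of the $O(N)$ problem in this basis, and a positivity identity, Eq.~(\ref{eq:key}), which controls the entire continued fraction.

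Section~\ref{sec:setting} fixes the framework, and Sec.~\ref{sec:self} gives the self-energy. The error bounds are proved in Sec.~\ref{sec:bounds}, and the $1/N$ expansion is presented in Sec.~\ref{sec:largeN}. We examine the various regimes of parameters in Sec.~\ref{sec:disc} and summarize in Sec.~\ref{sec:conc}. Three appendixes complete the proofs.

\section{General setting: the infrared effective theory}
\label{sec:setting}

We use the conventions of Ref.~\cite{GaSe}. Spacetime has dimension $D=d+1$, the Hubble rate is unity, $\Omega$ is the volume of the unit $D$-sphere, and
\beq
V=\frac{\mds^2}{2}\varphi_a\varphi_a+\frac{\lambda}{4!N}(\varphi_a\varphi_a)^2,\qquad\lambda>0 .
\eeq
At leading infrared order, the superhorizon correlators of light fields are those of the stationary process \cite{SY,TW,GGRZ,GS}
\beq
\label{eq:langevin}
\partial_t\varphi_a+\frac1d\,\partial_aV=\zeta_a,\qquad
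\langle\zeta_a(t)\zeta_b(t')\rangle=\frac{2}{d\,\Omega}\,\delta_{ab}\,\delta(t-t').
\eeq
This is also the accuracy of Ref.~\cite{GaSe}, as checked in Ref.~\cite{MS1}. We take the reduction to Eq.~(\ref{eq:langevin}) from the literature. Everything called exact or proved below refers to that equation.

The leading-order mass and the effective coupling, denoted $\lambda_{\rm eff}$ in Ref.~\cite{GaSe}, are
\beq
M_0^2=\frac{\mds^2}{2}+\sqrt{\frac{\mds^4}{4}+\frac{\lambda}{6\Omega}},\qquad g=\frac{\lambda}{6\Omega M_0^4}.
\eeq
We use them as parameters at any $N$. Since $\mds^2=(1-g)M_0^2$, the massless theory has $g=1$ and the double well has $g>1$. We also set $h=2/N$ and
\beq
X_a=\sqrt{\Omega M_0^2}\,\varphi_a,\qquad s=\frac{X_aX_a}{N},\qquad\tau=\frac{M_0^2|t|}{d}.
\eeq
The equilibrium measure is $d\mu\propto e^{-\cV}d^NX$, and observables evolve with $e^{-\tau H}$, where
\beq
\cV=\frac1h\left[(1-g)s+\frac g2s^2\right],\qquad H=-\nabla^2+(1-g+gs)\,X\cdot\nabla .
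\eeq
The operator $H$ is self-adjoint in $L^2(\mu)$.

Let $e_0$ be the normalized function proportional to $X_1$. The field correlator is
\beq
G(t)=\frac{\langle\varphi_a(t)\varphi_a(0)\rangle}{N}=\frac{C(\tau)}{\Omega\,\mdyn^2},\qquad
C(\tau)=(e_0,e^{-\tau H}e_0)=\sum_{n\ge0}w_ne^{-\Lambda_n\tau}.
\eeq
Here $\mdyn^2=M_0^2/\langle s\rangle$, and $\Lambda_0<\Lambda_1<\cdots$ are the eigenvalues of $H$ on functions of the form $X_1f(s)$. Equivalently \cite{MS1},
\beq
\label{eq:sum}
G=\sum_{n\ge0}c_nG_{m_n},\qquad G_m(t)=\frac{e^{-m^2|t|/d}}{\Omega m^2},\qquad
m_n^2=M_0^2\Lambda_n,\qquad c_n=\frac{w_nm_n^2}{\mdyn^2}.
\eeq
For general large separations, $e^{|t|}$ is replaced by the de Sitter invariant $|z|$, so that each term is a power law. The infrared mass and the field strength are $\mir^2=M_0^2\Lambda_0$ and $Z=c_0$.

\section{The self-energy at finite $N$}
\label{sec:self}

Write $s=\rho^2$, and let $Q_n(\rho)$ be the monic polynomials orthogonal on the real line for the weight $|\rho|^{N-1}e^{-\cV}$. They satisfy $\rho Q_n=Q_{n+1}+R_nQ_{n-1}$, with $R_0=0$ and $R_n>0$ otherwise. With $A_k=R_{2k+1}$ and $B_k=R_{2k}$, Freud's equation reads (see Appendix~\ref{app:rec})
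\beq
\label{eq:freud}
A_k\left[1-g+g(B_k+A_k+B_{k+1})\right]=1+hk,\qquad
B_k\left[1-g+g(A_{k-1}+B_k+A_k)\right]=hk .
\eeq
It is convenient to introduce
\beq
u_k=1-g+g(A_k+B_{k+1}),\qquad r_k=hk-gA_kB_k,\qquad S_k=\sum_{j=0}^{k-1}u_j .
\eeq
Equations (\ref{eq:freud}) then become
\beq
\label{eq:AB}
A_ku_k=1+r_k,\qquad B_ku_{k-1}=r_k ,
\eeq
and eliminating $A_k$ and $B_k$ gives
\beq
\label{eq:rec}
(u_k-1)(u_k+g)=g(r_k+r_{k+1}),\qquad (hk-r_k)\,u_ku_{k-1}=g\,r_k(1+r_k).
\eeq
These determine $r_1,u_1,r_2,\ldots$ by rational operations, starting from $r_0=0$ and
\beq
\label{eq:u0}
u_0=\frac1{\langle s\rangle}=\frac{\mdyn^2}{M_0^2}
=\sqrt{\frac{2g}{N}}\,\frac{{\cal D}_{-N/2}(\omega)}{{\cal D}_{-N/2-1}(\omega)},\qquad\omega=(1-g)\sqrt{\frac{N}{2g}},
\eeq
where ${\cal D}_\nu$ is the parabolic cylinder function.

Define $P_k$ by $Q_{2k+1}=\rho P_k(s)$. The functions $X_1P_k(s)$ are orthogonal in $L^2(\mu)$, and we call $e_k$ their normalized versions. Applying the recurrence twice yields
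\[
sP_k=P_{k+1}+(A_k+B_{k+1})P_k+A_kB_kP_{k-1}.
\]
Hence $\|X_1P_k\|^2=A_kB_k\|X_1P_{k-1}\|^2$, and $P_k=s^k-\sigma_ks^{k-1}+\cdots$ with $g\sigma_k=S_k+k(g-1)$. Direct differentiation gives
\[
H(X_1s^k)=X_1\left[(2k+1)g\,s^{k+1}+(2k+1)(1-g)s^k-2k(1+hk)s^{k-1}\right].
\]
Thus $H$ raises the degree by one. Being symmetric, it is represented by a tridiagonal matrix $J$ in the basis $e_k$. Comparing the coefficients of $s^{k+1}$ and $s^k$ in $H(X_1P_k)$, we obtain the entries $a_k=J_{kk}$ and $b_k=J_{k-1,k}$:
\beq
\label{eq:ab}
a_k=(2k+1)u_k+2S_k+2k(g-1),\qquad b_k^2=(2k-1)^2g^2A_kB_k=(2k-1)^2g\,(hk-r_k).
\eeq
In particular $a_0=u_0$, so that $\sum_nc_n=\sum_nw_n\Lambda_n/a_0=1$.

The resolvent is therefore
\beq
\label{eq:cf}
\sum_n\frac{w_n}{\Lambda_n-x}=\frac{1}{a_0-x-\Pi(x)},\qquad
\Pi(x)=\cfrac{b_1^2}{a_1-x-\cfrac{b_2^2}{a_2-x-\cdots}} .
\eeq
Appendix~\ref{app:conv} shows that this converges for all $N\ge1$, $g>0$ and $x\notin[0,\infty)$. In units of $M_0^2$, with $x$ standing for the eigenvalue of $\Box$, the propagator (\ref{eq:sum}) is $\sum_nc_n/(\Lambda_n-x)$. Writing it as $[1-g-x+\Sigma(x)]^{-1}$, we find the exact infrared self-energy
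\beq
\label{eq:self}
\Sigma(x)=a_0-1+g-\frac{x\,\Pi(x)}{a_0-\Pi(x)} .
\eeq
By Eq.~(\ref{eq:rec}), its local part is $\Sigma(-\infty)=a_0-1+g+b_1^2/a_0=g(1+2/N)/a_0$. This is the tadpole diagram with the full propagator, as it must be.

\section{Convergent solution and error bounds}
\label{sec:bounds}

Let $J_K$ be the restriction of $J$ to $e_0,\ldots,e_{K-1}$. Replacing $H$ by $J_K$ defines $C_K$, $G_K$, $m_{{\rm IR},K}$, $Z_K$ and $\Pi_K$. The function $G_K$ is a sum of $K$ free propagators with positive weights adding up to one, and it has the exact variance.

\emph{Assume that $N\ge2$ or $\mds^2\ge0$. Then, for all $K\ge1$, $\lambda>0$ and $t$,}
\begin{align}
\label{eq:b1}
0\le m_{{\rm IR},K}^2-\mir^2&\le\epsilon_K\,\mdyn^2,\\
\label{eq:b2}
|Z_K-Z|&\le7\epsilon_K,\\
\label{eq:b3}
0\le G(t)-G_K(t)&\le\epsilon_K\,\frac{\mdyn^2|t|}{d}\,G(t),
\end{align}
\emph{where}
\beq
\label{eq:eps}
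\epsilon_K=\binom{K+N/2}{K}^{-1}\quad(\mds^2\ge0),\qquad
\epsilon_K=\left(2+\frac{3K}{N}\right)\binom{K+2N/3}{K}^{-1}\quad(\mds^2<0).
\eeq
Both expressions are $\cO(N^{-K})$ at fixed $K$. At fixed $N$ they tend to zero, as $K^{-N/2}$ and $K^{1-2N/3}$ respectively. For fixed $N$ and $g$ the convergence is in fact exponential: the bounds remain true with $\epsilon_K$ multiplied by $q^{2K-1}$, for some $q=q(N,g)<1$. The rest of this section proves these statements.

\subsection{A positivity identity}

We need the following inequalities, derived in Appendix~\ref{app:rec}:
\beq
\label{eq:ineq}
u_k\ge1,\qquad0\le r_k\le hk,\qquad gB_k\le hS_k\ \ (N\ge2),\qquad r_k\le\tfrac34hk\ \ (g\ge1).
\eeq
We compare $J_K$ with a larger truncation $J_L$. All estimates are independent of $L$, and Appendix~\ref{app:conv} allows us to send $L\to\infty$ at the end. Define the partial denominators
\beq
\label{eq:pivot}
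\Delta_k^L(x)=a_k-x-\frac{b_{k+1}^2}{\Delta_{k+1}^L(x)},\qquad\frac1{\Delta_L^L}\equiv0 .
\eeq
Using Eq.~(\ref{eq:ab}) and $gA_k=u_k+g-1-gB_{k+1}$, one verifies that, for any $\kappa<2k$,
\beq
\label{eq:key}
a_k=(2k-\kappa)gA_k+\frac{b_{k+1}^2}{(2k+2-\kappa)gA_{k+1}}+\Gamma_k,
\eeq
with
\beq
\label{eq:Gamma}
\Gamma_k=\kappa(g-1)+(1+\kappa)u_k+2S_k-\left[2\kappa+\frac{(\kappa-1)^2}{2k+2-\kappa}\right]gB_{k+1}.
\eeq
Suppose that $\kappa<2k_0$ and that $\Gamma_k\ge x$ for all $k\ge k_0$. Downward induction in Eq.~(\ref{eq:pivot}) then gives
\beq
\label{eq:induction}
\Delta_k^L(x)\ge(2k-\kappa)gA_k+\Gamma_k-x>0\qquad(k_0\le k<L).
\eeq
The $\Delta_k^L$ are the pivots of Gaussian elimination for $J_L-x$. Their positivity means that the block $k\ge k_0$ of $J_L$ has its spectrum above $x$.

For $g\le1$ we choose $\kappa=-1$. The square bracket in Eq.~(\ref{eq:Gamma}) is then negative, so $\Gamma_k\ge2S_k$. For $N\ge2$ we can choose $\kappa=0$, and Eq.~(\ref{eq:ineq}) gives, for $k\ge1$,
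\[
\Gamma_k\ge u_k+2S_k-\frac{h(S_k+u_k)}{2k+2}\ge\frac74S_k .
\]
Since $S_k\ge a_0$ for $k\ge1$, both cases lead to
\beq
\label{eq:lower}
\Delta_k^L(x)\ge(2k-\kappa)gA_k+\tfrac14S_k\qquad\text{for }k\ge1\text{ and }x\le x_*\equiv\tfrac32a_0 .
\eeq

\subsection{Truncation error of the self-energy}

Subtracting the recursions (\ref{eq:pivot}) for $L$ and $K$ and iterating, we get
\beq
\label{eq:E}
E(x)\equiv\Pi_L(x)-\Pi_K(x)=\frac{b_1^2\cdots b_K^2}{\Delta_K^L\prod_{k=1}^{K-1}\Delta_k^L\Delta_k^K}.
\eeq
We insert Eq.~(\ref{eq:lower}) without its last term. By Eq.~(\ref{eq:AB}), $B_k/A_k=r_ku_k/[(1+r_k)u_{k-1}]$, so the factors $u_k$ telescope. For $x\le x_*$,
\beq
\label{eq:Ebound}
0<E(x)\le\gamma_K\,gB_K\prod_{k=1}^{K-1}\frac{B_k}{A_k}
=\gamma_K\,\frac{g\,r_K}{a_0}\prod_{k=1}^{K-1}\frac{r_k}{1+r_k}.
\eeq
Here $\gamma_K=1/(2K+1)$ for $\kappa=-1$. For $\kappa=0$, $\gamma_K=2K[(2K-1)!!/(2K)!!]^2$, which is less than $2/\pi$ by Wallis' inequality.

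For $g\le1$, we use $r_k\le hk$, $h\le2$ and $a_0\ge1$:
\[
E\le\frac{g}{a_0}\,\frac{1+hK}{2K+1}\prod_{k=1}^K\frac{hk}{1+hk}\le\binom{K+N/2}{K}^{-1}.
\]
For $N\ge2$, we have $gr_1/a_0=gB_1\le ha_0$. When $K=1$ this gives $E\le a_0/N$ for every $g$. When $K\ge2$ and $g>1$, we use it for the factor $k=1$ and bound the other factors with $r_k\le k/\nu$, where $\nu=2N/3$:
\[
\frac{E}{a_0}\le\frac{2h}{\pi}\,\frac K\nu\prod_{k=2}^{K-1}\frac{k}{k+\nu}
=\frac2\pi\,h(1+\nu)\left(1+\frac K\nu\right)\binom{K+\nu}{K}^{-1}.
\]
Since $h(1+\nu)\le7/3$, we conclude in all cases that
\beq
\label{eq:Efinal}
E(x)\le\epsilon_Ka_0,\qquad\Pi_L(x)\le\tfrac23a_0\qquad(x\le x_*).
\eeq
The second inequality comes from the above estimates at $K=1$, where $\Pi_1=0$.

Finally, at fixed $N$ and $g$ the ratio $S_k/(kA_k)$ has a positive lower bound (Appendix~\ref{app:rec}). Keeping the last term of Eq.~(\ref{eq:lower}) thus gains a fixed factor $q<1$ from each of the $2K-1$ denominators in Eq.~(\ref{eq:E}).

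\subsection{Mass, field strength and correlator}

Each $1/\Delta_k^L$ is a diagonal element of the resolvent of a symmetric matrix, hence the Laplace transform of a positive function. It follows from Eq.~(\ref{eq:E}) that $E(x)=\int_0^\infty d\tau\,e^{x\tau}{\cal E}(\tau)$ with ${\cal E}\ge0$. In particular, $E$ is increasing and convex for $x\le x_*$.

Let $\Lambda^L\le\Lambda^K\le a_0$ be the lowest eigenvalues of $J_L$ and $J_K$. They are the zeros below $x_*$ of $\Delta_0^L$ and of $\Delta_0^K=\Delta_0^L+E$. As the slope of $\Delta_0^L$ is at most $-1$,
\[
\Lambda^K-\Lambda^L\le-\Delta_0^L(\Lambda^K)=E(\Lambda^K)\le\epsilon_Ka_0 .
\]
This proves Eq.~(\ref{eq:b1}).

The corresponding residues satisfy $1/w_0^L=1+\Pi_L'(\Lambda^L)$, so that
\[
\frac1{w_0^L}-\frac1{w_0^K}=E'(\Lambda^L)-\left[\Pi_K'(\Lambda^K)-\Pi_K'(\Lambda^L)\right].
\]
By convexity, $0\le E'(\Lambda^L)\le E(x_*)/(x_*-a_0)\le2\epsilon_K$. The poles of $\Pi_K$ lie above $x_*$, so that $0\le\Pi_K''\le2\Pi_K/(x_*-a_0)^2\le16/(3a_0)$ for $x\le a_0$. The square bracket is thus between $0$ and $16\epsilon_K/3$. As both residues are at most one, $|w_0^L-w_0^K|\le16\epsilon_K/3$. Together with $Z=w_0\Lambda_0/a_0$ and Eq.~(\ref{eq:b1}), this proves Eq.~(\ref{eq:b2}).

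Lastly, the identity $1/\Delta_0^L-1/\Delta_0^K=E/(\Delta_0^L\Delta_0^K)$ is the Laplace transform of the convolution
\[
C_L-C_K=C_L*C_K*{\cal E}\ge0 .
\]
The function $\ln C_L$ is convex and vanishes at the origin, where its slope is $-a_0$. Therefore $C_L(\tau')C_L(\tau-\tau')\le C_L(\tau)$ and $C_L(\tau-\tau')\le e^{a_0\tau'}C_L(\tau)$ for $0\le\tau'\le\tau$. The first inequality and $C_K\le C_L$ give $C_L*C_K\le\tau C_L$. The second then gives $C_L-C_K\le E(a_0)\,\tau C_L$, which proves Eq.~(\ref{eq:b3}).

\section{The $1/N$ expansion to all orders}
\label{sec:largeN}

Let us map the range of couplings to the unit interval with
\beq
y=\frac{g}{1+g},\qquad\by=1-y .
\eeq
Appendix~\ref{app:largeN} proves the following statement. \emph{There are polynomials $\ell_{n,j}(y)$ and $c_{n,j}(y)$ such that, for any $n$ and $p$, as $N\to\infty$,}
\begin{align}
\label{eq:allm}
\frac{m_n^2}{M_0^2}&=1+2n(1+g)+\sum_{j=1}^p\frac{\ell_{n,j}(y)}{N^j}+\cO\!\left(\frac{1+ng}{N^{p+1}}\right),\\
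\label{eq:allc}
c_n&=\sum_{j=n}^p\frac{c_{n,j}(y)}{N^j}+\cO(N^{-p-1}),\qquad\sum_{n>p}c_n=\cO(N^{-p-1}),
\end{align}
\emph{with implied constants independent of $g\in(0,\infty)$. The leading weights are}
\beq
\label{eq:lead}
c_{n,n}=\frac{[(2n-1)!!]^2}{2^n\,n!}\,(2n+\by)\,y^{2n}\,\by^{\,n-1}.
\eeq
These are strictly positive, so the correlator at order $N^{-p}$ consists of exactly $p+1$ free propagators.

The coefficients are computed in the same appendix. For the masses we find
\beq
\label{eq:mn}
\begin{split}
\ell_{n,1}&=y\left[(12n^2+8n+2)\,\by-(12n^2+4n+1)\,y\right],\\
\ell_{n,2}&=-2y^2\by\,\big[(48n^3+48n^2+26n+5)\,\by^2-(176n^3+132n^2+78n+14)\,y\by\\
&\hspace{2cm}+(48n^3+24n^2+14n+2)\,y^2\big].
\end{split}
\eeq
The first line is the known result of Ref.~\cite{MS2}. The NNLO correlator is $G=ZG_{\mir}+c_1G_{m_1}+c_2G_{m_2}$, where, up to $\cO(N^{-3})$,
\beq
\label{eq:Z}
\begin{split}
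Z&=1-\frac{y^2(3-y)}{2N}-\frac{y^2\by\,(24-304y+443y^2-151y^3)}{8N^2},\\
c_2&=\frac{9y^4\by\,(5-y)}{8N^2},\qquad c_1=1-Z-c_2 .
\end{split}
\eeq
Going one order further for the lightest mass, we obtain
\beq
\label{eq:mir}
\frac{\mir^2}{M_0^2}=1+\frac{y(2-3y)}{N}-\frac{2y^2\by\,(5-24y+21y^2)}{N^2}
+\frac{y^3\by^2(124-1041y+2208y^2-1332y^3)}{N^3}+\cO(N^{-4}).
\eeq
The $1/N$ terms of $Z$ and $\mir^2$ are those of Ref.~\cite{GaSe}.

\section{Discussion}
\label{sec:disc}

\subsection{Large spacetime separations}

At large separations, $G\simeq Z|z|^{-\mir^2/d}/(\Omega\mir^2)$, and Eqs.~(\ref{eq:b1}) and (\ref{eq:b2}) control the exponent and the amplitude. The factor $|t|$ in Eq.~(\ref{eq:b3}) only reflects the error on the exponent. Indeed, Eq.~(\ref{eq:Efinal}) implies $\Lambda_0\ge a_0/3$, hence $C(\tau)\le e^{-a_0\tau/3}$ and
\beq
0\le G(t)-G_K(t)\le\frac3e\,\epsilon_K\,G(0)\qquad\text{for all }t .
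\eeq

For given parameters, Eq.~(\ref{eq:induction}) also provides a sharper lower bound on the mass. Let $J_K^-$ be the matrix $J_K$ with its last diagonal entry replaced by
\beq
a_{K-1}^-=a_{K-1}-\frac{(2K-1)^2}{2K-\kappa}\,gB_K .
\eeq
Its partial denominators still obey Eq.~(\ref{eq:lower}), and they do not exceed those of any $J_L$ with $L\ge K$. Therefore
\beq
\label{eq:enclose}
\min{\rm spec}\,J_K^-\le\frac{\mir^2}{M_0^2}\le\min{\rm spec}\,J_K .
\eeq

\subsection{Field variance}

The variance (\ref{eq:u0}) is the only transcendental input of the solution. It also brackets the decay exponent. The estimate $E\le a_0/N$ at $K=1$ gives
\beq
\label{eq:bjm}
\left(1-\frac1N\right)\mdyn^2\le\mir^2\le\mdyn^2\qquad(N\ge2).
\eeq
This has the form of the theorem of Ref.~\cite{BJM}, which places the spectral gap of a spherically symmetric log-concave measure between $(N-1)/\langle X^2\rangle$ and $N/\langle X^2\rangle$. For the field correlator of the quartic model, Eq.~(\ref{eq:bjm}) holds without convexity, and Eq.~(\ref{eq:b1}) replaces the width $1/N$ by $\cO(N^{-K})$ for any $K$.

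\subsection{Perturbative regime}

For $\mds^2>0$ and small $\bar\lambda_0=\lambda/(6\Omega\mds^4)=g/(1-g)^2$, expanding Eq.~(\ref{eq:mir}) gives
\beq
\frac{\mir^2}{\mds^2}=1+\frac{N+2}{N}\bar\lambda_0-\frac{(N+2)(N+5)}{N^2}\bar\lambda_0^2
+\frac{(N+2)(2N^2+23N+62)}{N^3}\bar\lambda_0^3+\cdots
\eeq
The second-order term reproduces the complete $N$ dependence of the two-loop result \cite{MS1}. The third-order term contains the factor $N+2$ common to all self-energy diagrams. Both facts test the new coefficients.

\subsection{Massless case}

At $g=1$ we have $M_0^2=\sqrt{\lambda/(6\Omega)}$ and
\begin{align}
m_n^2&=(4n+1)M_0^2\left[1+\frac1{4N}+\frac{20n^2+10n+7}{16N^2}+\cO(N^{-3})\right],\\
\mir^2&=M_0^2\left[1+\frac1{4N}+\frac7{16N^2}-\frac{11}{32N^3}+\cO(N^{-4})\right].
\end{align}
The NNLO weights are
\beq
Z=1-\frac5{16N}+\frac{289}{512N^2},\qquad c_1=\frac5{16N}-\frac{185}{256N^2},\qquad c_2=\frac{81}{512N^2}.
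\eeq
They give $\sum_nc_n/\Lambda_n=1-1/(2N)+1/(8N^2)$, in agreement with the exact value $1/a_0=2\Gamma(N/4+1/2)/[\sqrt N\,\Gamma(N/4)]$.

Small values of $N$ can be treated by hand with Eq.~(\ref{eq:enclose}), taking $K=3$ and $\kappa=-1$. The recursion (\ref{eq:rec}) leads to
\[
\begin{array}{c|cccccc|c}
N&a_0&a_1&a_2&a_2^-&b_1^2&b_2^2&\mir^2/M_0^2\\ \hline
1&1.47934&9.4576&20.838&15.781&0.81156&13.459&[1.365,\,1.370]\\
4&1.12838&6.3357&12.829&10.802&0.22676&3.8210&[1.081,\,1.083]
\end{array}
\]
The NLO values are $1.25$ and $1.0625$. The first interval contains the known numerical result $1.3686$ \cite{SY,MRST}.

Since $(J^m)_{00}=(J_K^m)_{00}$ for $m\le2K-1$, the function $G_K$ reproduces the first $2K$ terms of the series in $\ln|z|$. For $N=1$, $G_3$ is thus the three-mass resummation of the six terms obtained on the sphere in Ref.~\cite{BS}, and the sequence $G_K$ sums the stochastic series with exponential convergence.

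\subsection{Negative square mass case}

The deep double well is the limit $g\to\infty$. At fixed $N\ge2$, Eqs.~(\ref{eq:rec}) and (\ref{eq:ineq}) imply $u_k\le1+h(2k+1)$, then $r_k=\cO(1/g)$, and then $u_k=1+\cO(1/g)$. By Eq.~(\ref{eq:Ebound}), the error of the $K$th truncation is $\cO(g^{1-K})$. The limit can therefore be read off $J_2$, for which $a_0\to1$, $a_1\simeq2g$ and $b_1^2\simeq hg$:
\beq
\frac{\mir^2}{M_0^2}\to1-\frac1N,\qquad Z\to1-\frac1N .
\eeq
The NLO values of Ref.~\cite{GaSe} become exact, as one expects from diffusion on the sphere of minima, and the lower bound in Eq.~(\ref{eq:bjm}) is saturated.

For $N=1$ and $\mds^2<0$, relaxation proceeds by barrier crossing. The continued fraction (\ref{eq:cf}) is still exact and convergent, but we do not claim the explicit bounds (\ref{eq:b1})--(\ref{eq:b3}) in that case.

\section{Summary and perspectives}
\label{sec:conc}

We have obtained the leading infrared correlator of the quartic $O(N)$ model in de Sitter space without expanding in $1/N$ or in the effective coupling. The known two-mass propagator is the large-$N$ form of the second member of a convergent sequence, whose errors are bounded explicitly from the perturbative regime to the deep double well. The same construction establishes the $1/N$ expansion to all orders and reduces the calculation of its coefficients to algebra.

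Our bounds do not include the corrections to the Langevin equation itself, which are suppressed by the square masses in Hubble units. These have been studied in Refs.~\cite{GS,Mirbabayi,BHS}. As polynomial corrections to the drift and diffusion terms raise the degree by a finite amount, the basis $e_k$ may be useful there too. Correlators of composite operators are another natural application.

\appendix

\section{Recurrence coefficients}
\label{app:rec}

Let $\langle\cdot\rangle$ denote the average with weight $|\rho|^{N-1}e^{-\cV}$. An integration by parts gives
\[
\langle(Q_nQ_{n-1})'\rangle+(N-1)\langle Q_nQ_{n-1}/\rho\rangle=N\langle Q_nQ_{n-1}\,\rho\,(1-g+g\rho^2)\rangle .
\]
Divide by $\langle Q_{n-1}^2\rangle$. The first term becomes $n$. The second becomes $N-1$ for odd $n$ and zero for even $n$. The right-hand side becomes $NR_n[1-g+g(R_{n-1}+R_n+R_{n+1})]$. This is Eq.~(\ref{eq:freud}).

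\emph{Positivity.} Let $\tilde u_k=1-g+g(A_k+B_k)$. The numbers $u_k$ and $\tilde u_k$ are the averages of $1-g+gs=h\,d\cV/ds$ in the states $Q_{2k+1}$ and $Q_{2k}$. In the variable $s$, the corresponding measure is $F^2s^\alpha e^{-\cV}ds$, with $\alpha=N/2$ and $\alpha=N/2-1$ respectively. Here $F$ is a polynomial orthogonal to those of lower degree for the weight $s^\alpha e^{-\cV}$. On integrating by parts, the term $FF'$ drops out, so that for $\alpha>0$
\[
\int_0^\infty ds\,F^2s^\alpha\,\frac{d\cV}{ds}\,e^{-\cV}=\alpha\int_0^\infty ds\,F^2s^{\alpha-1}e^{-\cV}>0 .
\]
For $\alpha=0$ the result is $F(0)^2$. Thus $u_k>0$ for all $N$, and $\tilde u_k\ge0$ for $N\ge2$. Equation~(\ref{eq:AB}) now gives $r_k\ge0$, while $r_k\le hk$ by definition. The first of Eqs.~(\ref{eq:rec}) then gives $u_k\ge1$.

\emph{The bound on $B_k$.} Equations (\ref{eq:freud}) imply $B_{k+1}\tilde u_{k+1}-A_k\tilde u_k=h-1$. We multiply by $u_k$ and use Eq.~(\ref{eq:AB}) and $u_k-\tilde u_k=g(B_{k+1}-B_k)$ to get
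\[
r_{k+1}\tilde u_{k+1}-r_k\tilde u_k=hu_k-g(B_{k+1}-B_k).
\]
Summing, $hS_k=gB_k+r_k\tilde u_k$. Hence $gB_k\le hS_k$ for $N\ge2$.

\emph{The bound on $r_k$ for $g\ge1$.} In this case $u_k^2\le u_k(u_k+g-1)=g(1+r_k+r_{k+1})\le g[1+h(2k+1)]$, so that $u_ku_{k-1}\le g(1+2hk)$. The second of Eqs.~(\ref{eq:rec}) gives
\[
hk\ge r_k\left(1+\frac{1+r_k}{1+2hk}\right).
\]
If $r_k>3hk/4$, the right-hand side would exceed $\frac34\cdot\frac{11}8\,hk>hk$. This completes the proof of Eq.~(\ref{eq:ineq}).

\emph{Growth at fixed $N$ and $g$.} Equation~(\ref{eq:freud}) gives $gR_n^2+(1-g)R_n\le1+n/N$, so $R_n=\cO(\sqrt n)$. It also gives $R_n\ge(n/N)/[1+g(R_{n-1}+R_n+R_{n+1})]$, so $R_n/\sqrt n$ has a positive lower bound. Together with $u_k\ge1$, this bounds $S_k/k^{3/2}$ from below, and hence also $S_k/(kA_k)$.

\section{Convergence of the truncations}
\label{app:conv}

The operator $H$ is defined by the form $\int|\nabla F|^2d\mu$. It is unitarily equivalent to a Schr\"odinger operator with a confining polynomial potential. Its resolvent is therefore compact, and smooth functions of compact support are dense for the form norm $\int(|F|^2+|\nabla F|^2)\,d\mu$.

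Polynomials are dense for this norm too. Suppose $F$ is orthogonal to all of them. Because of the decay of $\mu$, the function
\[
k\mapsto\int\left(F+ik\cdot\nabla F\right)e^{ik\cdot X}d\mu
\]
is entire, and all its Taylor coefficients vanish. It is the Fourier transform of the distribution $Fe^{-\cV}-\nabla\cdot(e^{-\cV}\nabla F)$, up to normalization, so that distribution is zero. Hence $F$ is orthogonal to all test functions, and $F=0$. The projection on functions $X_1f(s)$ is a weighted average over $O(N)$, which preserves polynomials. The span of the $e_k$ is thus a form core in this sector.

The matrices $J_L$ are consequently convergent Rayleigh-Ritz approximations. Their resolvents converge strongly, and each eigenvalue converges together with its spectral projection. The eigenvalues are simple, since an eigenvector obeys the three-term recursion with $b_k\ne0$ and is fixed by its first component. It follows that each $\Lambda_n$, each $w_n$, and $C(\tau)$ are the limits of their truncated versions.

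\section{Expansion in $1/N$}
\label{app:largeN}

\subsection{Existence and uniformity}

We call a quantity \emph{regular} if it has an expansion to all orders in $h$, with coefficients polynomial in $y$ and remainders uniform in $g$. With $\xi_k=u_k-1$, Eqs.~(\ref{eq:rec}) read
\beq
\label{eq:fixed}
r_k=\by\,hk-y\,r_k\left[\frac{1+r_k}{(1+\xi_k)(1+\xi_{k-1})}-1\right],\qquad
\xi_k=y(r_k+r_{k+1})-\by\,\xi_k^2 .
\eeq
From Eq.~(\ref{eq:ineq}), $0\le r_k\le hk$ and $0\le\xi_k\le h(2k+1)$ for all $g$. The nonlinear terms are thus uniformly $\cO(h^2)$. Each substitution gains one power of $h$ and involves finitely many indices, so $r_k$ and $\xi_k$ are regular. The same is then true of
\beq
\label{eq:scaled}
a_k-1-2k(1+g)=(2k+1)\xi_k+2\sum_{j<k}\xi_j,\qquad\by\,b_k^2=y(2k-1)^2(hk-r_k),
\eeq
and both are $\cO(h)$.

Consider first a fixed truncation. We have $\by J_K={\rm diag}(\by+2k)+\cO(\sqrt h)$, and the $n$th eigenvalue solves
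\beq
\label{eq:secular}
\Lambda=a_n+\frac{\by\,b_n^2}{T_{n-1}}+\frac{\by\,b_{n+1}^2}{T_{n+1}},\qquad
T_k=\by(\Lambda-a_k)-\begin{cases}\by^2b_k^2/T_{k-1},&k<n,\\ \by^2b_{k+1}^2/T_{k+1},&k>n,\end{cases}
\eeq
where terms outside the matrix are omitted. At leading order $T_k=2(n-k)$, which is nonzero and independent of $g$. Iteration shows that $\Lambda_n-1-2n(1+g)$ is regular.

The normalized eigenvector satisfies $\psi_n(k)=\by b_{k+1}\psi_n(k+1)/T_k$ for $k<n$ and $\psi_n(k)=\by b_k\psi_n(k-1)/T_k$ for $k>n$. Thus $\psi_n(k)^2$ is regular and $\cO(h^{|k-n|})$. The weights are
\beq
\label{eq:cn}
c_0=\frac{\Lambda_0\,\psi_0(0)^2}{a_0},\qquad
c_n=\frac{(\by\Lambda_n)(\by b_1^2)\,\psi_n(1)^2}{a_0\,(\by\Lambda_n-\by a_0)^2}\quad(n\ge1).
\eeq
They are regular and $\cO(h^n)$. At leading order $\by^2b_k^2=y^2\by\,k(2k-1)^2h$ and $w_n=\prod_{k=1}^n\by^2b_k^2/(2k)^2$, which gives Eq.~(\ref{eq:lead}).

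To pass to the full operator, we must exclude low eigenvalues coming from large $k$. Take $\kappa=K$, $k\ge K$ and $N\ge6K$ in Eq.~(\ref{eq:Gamma}). The square bracket is at most $3K\le1/h$, so Eq.~(\ref{eq:ineq}) gives
\[
\Gamma_k\ge K(g-1)+Ku_k+S_k\ge K(1+g).
\]
By Eq.~(\ref{eq:induction}), the block $k\ge K$ of $\by J_L$ has its spectrum above $K$. Removing the entries $\by b_1,\ldots,\by b_K$ changes $\by J_L$ by $\cO(\sqrt h)$ in norm. For $K\ge2n+4$ and large $N$, the $n$th eigenvalue of $\by J_L$ is therefore $\by+2n+\cO(\sqrt h)$, at a distance greater than one from all the others. This holds uniformly in $L$ and $g$.

The eigenvector $\psi_n$ of $\by J_K$, completed with zeros, solves the eigenvalue equation of $\by J_L$ up to a residual of norm $\by b_K|\psi_n(K-1)|=\cO(h^{(K-n)/2})$. By the spectral theorem, the eigenvalues $\by\Lambda_n$ of the two matrices differ by at most this order, and so do their eigenvectors. Taking $K$ large and $L\to\infty$, and using Eq.~(\ref{eq:cn}), proves the expansions of $m_n^2$ and $c_n$ for $n\ge1$. For $n=0$ they follow from Eqs.~(\ref{eq:b1}) and (\ref{eq:b2}). The weights of both $H$ and $J_K$ add up to one, so $\sum_{n>p}c_n$ equals its value for $J_K$ up to $\cO(h^{p+1})$. That value is itself $\cO(h^{p+1})$, which completes the proof of Eq.~(\ref{eq:allc}).

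\subsection{Explicit coefficients}

Let $v=y\by$. Iterating Eq.~(\ref{eq:fixed}) gives
\begin{align*}
r_k/\by&=kh-v(1-4y)k^2h^2+v^2k\left[(6-36y+40y^2)k^2-5y(1-2y)\right]h^3+\cO(h^4),\\
\xi_k&=v(2k+1)h-v^2\left[(1-4y)(2k^2+2k+1)+\by(2k+1)^2\right]h^2+\cO(h^3),\\
a_0&=1+vh-v^2(2-5y)h^2+5v^3(2-11y+12y^2)h^3+\cO(h^4).
\end{align*}
Equation~(\ref{eq:scaled}) then yields, up to $\cO(h^3)$,
\[
a_k=1+2k(1+g)+v\alpha_kh-v^2\beta_kh^2,\qquad\by\,b_k^2=f_k\left[y^2h+v^2(1-4y)kh^2\right],
\]
where $f_k=k(2k-1)^2$, $\alpha_k=6k^2+4k+1$ and
\[
\beta_k=16k^3+18k^2+10k+2-y\,(32k^3+36k^2+24k+5).
\]
In Eq.~(\ref{eq:secular}), the coefficient of $h$ is $\theta_n=\ell_{n,1}/2=v\alpha_n+y^2(f_n-f_{n+1})/2$. The coefficient of $h^2$ is
\begin{align*}
\frac{\ell_{n,2}}4={}&-v^2\beta_n+\frac{v^2}2(1-4y)\left[nf_n-(n+1)f_{n+1}\right]\\
&-\frac{yv}4\left\{f_n\left[\theta_n-v\alpha_{n-1}-\frac{y^2}4f_{n-1}\right]+f_{n+1}\left[\theta_n-v\alpha_{n+1}+\frac{y^2}4f_{n+2}\right]\right\}.
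\end{align*}
Expanding the polynomials gives Eq.~(\ref{eq:mn}).

For $n=0$, we insert these two orders of $\Lambda_0$ in the denominators and find successively
\begin{align*}
-T_3&=6+\cO(h),\qquad-T_2=4+4v(8-11y)h+\cO(h^2),\\
-T_1&=2+2v(5-7y)h-\tfrac12v^2(105-424y+344y^2)h^2+\cO(h^3).
\end{align*}
Then $\Lambda_0=a_0+y(h-r_1)/T_1$ gives Eq.~(\ref{eq:mir}). The normalization of the eigenvector gives
\[
\frac1{w_0}=1+\frac{v(h-r_1)}{T_1^2}\left(1+\frac98\,yvh\right)+\cO(h^3),
\]
that is,
\[
w_0=1-\frac{yv}4h-\frac{v^2}{32}(8-120y+151y^2)h^2+\cO(h^3).
\]
Multiplying by $\Lambda_0/a_0=1-\frac12y^2h-\frac12yv(1-11y+11y^2)h^2+\cO(h^3)$, we obtain $Z$ in Eq.~(\ref{eq:Z}). The weight $c_2$ follows from Eq.~(\ref{eq:lead}), and $c_1$ from $\sum_nc_n=1$ and Eq.~(\ref{eq:allc}).

\begin{thebibliography}{99}
\bibitem{SY} A.~A.~Starobinsky and J.~Yokoyama, Phys.\ Rev.\ D {\bf 50}, 6357 (1994).
\bibitem{TW} N.~C.~Tsamis and R.~P.~Woodard, Nucl.\ Phys.\ B {\bf 724}, 295 (2005).
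\bibitem{GGRZ} B.~Garbrecht, F.~Gautier, G.~Rigopoulos and Y.~Zhu, Phys.\ Rev.\ D {\bf 91}, 063520 (2015).
\bibitem{GS} V.~Gorbenko and L.~Senatore, arXiv:1911.00022.
\bibitem{MRST} T.~Markkanen, A.~Rajantie, S.~Stopyra and T.~Tenkanen, JCAP {\bf 08} (2019) 001.
\bibitem{APSW} P.~Adshead, L.~Pearce, J.~Shelton and Z.~J.~Weiner, arXiv:2002.07201.
\bibitem{GaSe} F.~Gautier and J.~Serreau, Phys.\ Rev.\ D {\bf 92}, 105035 (2015), arXiv:1509.05546.
\bibitem{LMT} D.~L\'opez Nacir, F.~D.~Mazzitelli and L.~G.~Trombetta, JHEP {\bf 10} (2018) 016; JHEP {\bf 08} (2019) 052, arXiv:1905.03665.
\bibitem{MS1} G.~Moreau and J.~Serreau, Phys.\ Rev.\ D {\bf 101}, 045015 (2020), arXiv:1912.05358.
\bibitem{MS2} G.~Moreau, J.~Serreau and C.~No\^us, arXiv:2004.09157.
\bibitem{BS} M.~Beneke and A.~F.~Sanfilippo, arXiv:2610.17215.
\bibitem{BJM} M.~Bonnefont, A.~Joulin and Y.~Ma, arXiv:1406.4621.
\bibitem{Risken} H.~Risken, {\it The Fokker-Planck Equation} (Springer, Berlin, 1996).
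\bibitem{GM} G.~H.~Golub and G.~Meurant, {\it Matrices, Moments and Quadrature with Applications} (Princeton University Press, 2010).
\bibitem{BlSh} R.~Blackmore and B.~Shizgal, Phys.\ Rev.\ A {\bf 31}, 1855 (1985).
\bibitem{BC} M.~Breden and H.~Chu, arXiv:2501.13672.
\bibitem{Freud} G.~Freud, Proc.\ Roy.\ Irish Acad.\ A {\bf 76}, 1 (1976).
\bibitem{Magnus} A.~P.~Magnus, arXiv:math/9611218.
\bibitem{CJK} P.~A.~Clarkson, K.~Jordaan and A.~Kelil, arXiv:1510.03772.
\bibitem{Mirbabayi} M.~Mirbabayi, JCAP {\bf 12} (2020) 006, arXiv:1911.00564.
\bibitem{BHS} M.~Beneke, P.~Hager and A.~F.~Sanfilippo, arXiv:2604.14283.
\end{thebibliography}

\end{document}
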